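\documentclass[10pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}

\title{On the Hat Guessing Number of\\ Blown-Up Directed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groups of players sit on a directed cycle of length $r$. Each group sees only
the hats of the preceding group, and some player must always guess its own hat
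color out of $q$. The smallest group size that wins this game is shown to be
$q^{\Theta(r)}$. The outer bound, of order $(q-1)^{\lfloor r/2\rfloor}$,
appears to be the first that grows exponentially with the length of the cycle.
The inner bound draws loosely on composite coding from index coding and lowers the best
known size from $q^{r+o(1)}$ to $q^{r-1+o(1)}$. For unequal groups and any
fixed $q$, the smallest geometric mean of the sizes is determined to within a
factor linear in $r$.
\end{abstract}

\section{Introduction}

Consider the following \emph{hat guessing} game. There are $r\ge 3$ groups of
players, indexed modulo $r$, and group $j\in[1:r]$ has $n_j\ge 1$ members. An
adversary gives every player a hat in one of $q$ colors, so that group $j$
receives a coloring $x_j\in[1:q]^{n_j}$. The players of group $j$ see $x_{j-1}$
and nothing else. All players then guess their own colors simultaneously, and
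they win if at least one guess is correct. The sight graph is thus a directed
$r$-cycle in which every vertex is blown up into a group. A player can reason
about its own hat only by assuming that all the others are wrong, and this
reasoning has to travel around the entire cycle.

A strategy consists of $r$ functions
\[
g_j\colon[1:q]^{n_{j-1}}\to[1:q]^{n_j},\quad j\in[1:r].
\]
We say that a vector \emph{misses} another vector if the two differ in every
coordinate. A strategy wins if there is no $(x_1,\ldots,x_r)$ such that $x_j$
misses $g_j(x_{j-1})$ for every $j$. A size tuple $(n_1,\ldots,n_r)$ is
\emph{achievable} for $q$ colors if it admits a winning strategy. Let
$n^*(r,q)$ be the smallest $n$ for which $(n,\ldots,n)$ is achievable. The
\emph{hat guessing number} $\HG(r,n)$ is the largest $q$ with $n^*(r,q)\le n$.
The problem is to find how these quantities depend on the length of the cycle.

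For example, the length is irrelevant when $q=2$. Take one player per group.
Player~1 guesses the color it sees and every other player guesses the opposite
of the color it sees. If all of them were wrong, we would have
$x_1=x_2=\cdots=x_r\ne x_1$. Hence $n^*(r,2)=1$ for all $r$. From now on,
$q\ge3$.

The game has the same side information structure as an index coding problem on
the sight graph. The differences are that there is no broadcast link and that
one successful receiver is enough.

Hat guessing on graphs was introduced by Butler, Hajiaghayi, Kleinberg, and
Leighton~\cite{BHKL}. Gadouleau and Georgiou~\cite{GG} asked whether more than
four colors can be handled when no two players see each other, and
Gadouleau~\cite{Gadouleau} showed that any number can. Alon, Ben-Eliezer,
Shangguan, and Tamo~\cite{ABST} studied blown-up cycles and proved that
$\HG(r,n)\ge n^{1/r-o(1)}$ for fixed $r$. In the other direction,
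Ran\dj elovi\'c~\cite{Randjelovic} recently obtained sublinear bounds for
complete bipartite graphs and for directed blow-ups. To our knowledge, no bound
of the form $\HG(r,n)\le n^{1-c}$ with $c>0$ was known for any $r$, and it was
open whether the exponent has to decay with $r$ at all.

We show that it does, at the rate $1/r$. For fixed $r$ and $n\to\infty$,
\begin{equation}\label{eq:main}
n^{1/(r-1)-o(1)}\le\HG(r,n)\le 1+(n/\ln 2)^{1/\lfloor r/2\rfloor},
\end{equation}
and uniformly over all $r,q\ge 3$,
\begin{equation}\label{eq:theta}
\log n^*(r,q)=\Theta(r\log q).
\end{equation}
We do not determine the exact exponent. The two exponents in~\eqref{eq:main}
differ by a factor of at most two, and the upper bound saves a power of $n$
only for $r\ge4$. For unequal groups, the exponential growth rate of the
geometric mean of the sizes is found exactly (Corollary~\ref{cor:mean}).

Our inner bound draws loosely on the \emph{composite coding} idea of Arbabjolfaei, Bandemer, Kim,
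\c{S}a\c{s}o\u{g}lu, and Wang~\cite{ABKSW}. In their index coding scheme,
overlapping subsets of messages are first turned into composite indices, the
indices are then carried by a flat random code, and a polymatroid condition
decides whether a receiver can decode. Here the players form composite indices
from a few overlapping subsets of hats and carry them around the cycle with
flat random codes. For the outer bound, the adversary merges many
colorings into one composite coloring and follows it with a random codeword.

Section~\ref{sec:outer} takes the adversary's side and proves the outer bounds.
The players' strategy is then assembled from two simpler pieces, flat guessing
in Section~\ref{sec:flat} and a dual guessing problem in
Section~\ref{sec:dual}. Section~\ref{sec:composite} combines them.

\section{Outer Bounds}\label{sec:outer}

Throughout the paper, $k=q-1$. Our first result constrains every pair of
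groups.

\smallskip
\begin{theorem}\label{thm:outer}
If $(n_1,\ldots,n_r)$ is achievable, then
\[
\exp\Bigl(-\frac{n_{i+a}}{k^{a}}\Bigr)+
\exp\Bigl(-\frac{n_{i}}{k^{r-a}}\Bigr)\le 1
\]
for all $i\in[1:r]$ and $a\in[1:r-1]$.
\end{theorem}
\smallskip

To prove it, fix a winning strategy. A coloring $y$ of group $j+1$ is a
\emph{successor} of a coloring $x$ of group $j$ if $y$ misses $g_{j+1}(x)$. We
say that $x$ \emph{reaches} $y$ in $a$ steps if a chain of $a$ successors leads
from $x$ to $y$. Since the strategy wins, no coloring reaches itself in $r$
steps.

Any $k$ colorings of a group have a common successor, because they produce at
most $q-1$ different guesses for each player of the next group. By induction,
any $k^a$ colorings reach a common coloring in $a$ steps. Indeed, split them
into $k$ batches, merge each batch in $a-1$ steps, and merge the $k$ results.
The next lemma replaces the last merge with a random codeword.

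\smallskip
\begin{lemma}\label{lem:mass}
Let $a\ge1$. For every pmf $\mu$ on the colorings of group $i$, there is a
coloring $y$ of group $i+a$ such that the set $\Ac(y)$ of colorings that reach
$y$ in $a$ steps satisfies
\[
\mu(\Ac(y))\ge\exp(-n_{i+a}/k^a).
\]
\end{lemma}
\smallskip

\begin{IEEEproof}
Let $s=k^{a-1}$ and draw $X^{(1)},\ldots,X^{(s)}$ i.i.d.\ from $\mu$. Let the
composite coloring $W$ be a function of this tuple that all its entries reach
in $a-1$ steps. Independently, draw a uniform coloring $Y$ of group $i+a$. If
$Y$ is a successor of $W$, then every $X^{(t)}$ lies in $\Ac(Y)$. Hence
\begin{align*}
\Ex\bigl[\mu(\Ac(Y))^s\bigr]
&=\Prob\{X^{(t)}\in\Ac(Y)\text{ for all }t\}\\
&\ge(1-1/q)^{n_{i+a}}\ge\exp(-n_{i+a}/k),
\end{align*}
where we used $1-1/q=(1+1/k)^{-1}$. Some value of $Y$ attains at least the
expectation. Taking the $s$-th root completes the proof.
\end{IEEEproof}

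Passing to tuples in this way is a standard device; compare dependent random
choice~\cite{FS}. Ruzsa~\cite{Ruzsa} has a similar estimate for iterated sumsets
of a set whose differences fill a cyclic group.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:outer}]
Call the two terms $\alpha$ and $\beta$. Consider the zero-one matrix that
records whether a coloring $x$ of group $i$ reaches a coloring $y$ of group
$i+a$ in $a$ steps. By Lemma~\ref{lem:mass}, every pmf on its rows gives some
column an average of at least $\alpha$. By the minimax theorem, there is a pmf
$\nu$ on its columns such that
\[
\nu\{y\colon x\text{ reaches }y\text{ in }a\text{ steps}\}\ge\alpha
\quad\text{for every }x.
\]
Now apply Lemma~\ref{lem:mass} to $\nu$ and the remaining $r-a$ steps. This
gives one coloring $x$ of group $i$ with
\[
\nu\{y\colon y\text{ reaches }x\text{ in }r-a\text{ steps}\}\ge\beta .
\]
If $\alpha+\beta>1$, the two sets intersect and $x$ reaches itself in $r$
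steps, a contradiction.
\end{IEEEproof}

Two simpler bounds follow.

\smallskip
\begin{corollary}\label{cor:outer}
If $(n_1,\ldots,n_r)$ is achievable, then
\begin{align}
\max_j n_j&\ge(\ln2)\,k^{\lfloor r/2\rfloor},\label{eq:max}\\
(n_1n_2\cdots n_r)^{1/r}&\ge(\ln2)\,k^{(r-1)/2}.\label{eq:mean}
\end{align}
\end{corollary}
\smallskip

\begin{IEEEproof}
One of the two terms in Theorem~\ref{thm:outer} is at most $1/2$, so
\begin{equation}\label{eq:either}
n_{i+a}\ge(\ln2)\,k^{a}\quad\text{or}\quad n_i\ge(\ln2)\,k^{r-a}.
\end{equation}
Taking $a=\lfloor r/2\rfloor$ gives~\eqref{eq:max}. For~\eqref{eq:mean}, assign
each unordered pair of groups to a member whose inequality in~\eqref{eq:either}
holds. Suppose that group $j$ receives $w_j$ pairs. Its partners in these pairs
lie at distinct distances before it on the cycle, so one of these distances is
at least $w_j$. Thus $n_j\ge(\ln2)\,k^{w_j}$, which also holds when $w_j=0$.
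Multiply these inequalities and use $\sum_jw_j=r(r-1)/2$.
\end{IEEEproof}

\smallskip
\begin{example}\label{eg:four}
For $r=4$, inequality~\eqref{eq:max} gives $\HG(4,n)\le1+\sqrt{n/\ln2}$. For
$r=20$ and $q=3$, it shows that some group has at least $710$ players, whereas
one player per group suffices for $q=2$.
\end{example}
\smallskip

A stronger bound holds when one group chooses among few guess vectors, as it
will in our strategies.

\smallskip
\begin{theorem}\label{thm:narrow}
Suppose that a strategy wins and that $g_1$ takes fewer than $2^{k}$ values.
Then
\[
n_j\ge(\ln2)\,k^j,\quad j\in[1:r-1],\qquad n_r\ge\frac{k^{r-1}}{\log_2q}.
\]
\end{theorem}
\smallskip

\begin{IEEEproof}
Let $\Omega$ contain one coloring of group $r$ for each value of $g_1$. No
coloring $z$ of group $r$ is reached in $r$ steps from all of $\Omega$. Indeed,
some member of $\Omega$ has the same successors as $z$, so $z$ would reach
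itself.

Suppose that $n_j<(\ln2)\,k^j$ for some $j\le r-1$. By Lemma~\ref{lem:mass}
with a uniform pmf, more than half of any nonempty subset of $\Omega$ reaches a
common coloring in $j$ steps. Remove these members and repeat. Since
$|\Omega|<2^k$, at most $k$ colorings of group $j$ account for all of $\Omega$.
They have a common successor, and extending the chain to group $r$ gives a
forbidden $z$.

Next let $s=k^{r-1}$ and suppose that $q^{n_r}<2^s$. Take a nonempty
$\Omega'\subseteq\Omega$. Map each tuple in $(\Omega')^s$ to $g_r(y)$, where
$y$ is reached from all its entries in $r-1$ steps. Some vector $v$ is the
image of more than $(|\Omega'|/2)^s$ tuples. The entries of these tuples
therefore make up more than half of $\Omega'$, and each of them reaches, in $r$
steps, every coloring that misses $v$. As before, at most $k$ such vectors
account for all of $\Omega$. A coloring that misses all of these vectors is a
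forbidden $z$.
\end{IEEEproof}

\section{Flat Guessing}\label{sec:flat}

Suppose that a group of $n$ players knows a message $w\in[1:N]$, where
$N\ge2$. Generate codewords $v(1),\ldots,v(N)$ independently and uniformly from
$[1:q]^n$, and let the group guess $v(w)$. The next group sees the coloring $x$
and lists all messages whose codewords $x$ misses. If every guess was wrong,
this list contains $w$. Unique decoding is impossible, since any $k$ codewords
are missed by a common $x$, but the list is short. This is zero-error list
decoding for the $q/(q-1)$ channel~\cite{Elias}, and the following bounds are
known~\cite{FK,CRRS}. We include the proof to fix the constants.

\smallskip
\begin{lemma}\label{lem:code}
Let $(\lambda,c)$ be either $(\lfloor2q\ln q\rfloor,\,2q)$ or $(k,\,qe^q)$. If
$n\ge c\ln N$, there is a codebook for which every list has at most $\lambda$
messages.
\end{lemma}
\smallskip

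\begin{IEEEproof}
Let $s=\lambda+1$. If the codewords of $s$ messages show all $q$ colors in some
coordinate, then no list contains all of these messages. A given coordinate
fails to do so with probability at most $e^{-s/c}$. In the first case, this
holds because $qe^{-s/q}\le e^{-s/(2q)}$. In the second case, $s=q$ and the
probability is $1-q!/q^q\le\exp(-e^{-q})$. Hence the expected number of sets of
$s$ messages for which all coordinates fail is at most
$\binom Ns e^{-ns/c}<1$.
\end{IEEEproof}

Lists can be relayed, as in~\cite{ABST}. Suppose that group~1 computes a label
$w\in[1:N]$ from $x_r$. For $j\in[1:h]$, where $h\le r$, give group $j$ a
codebook whose messages are the sets of at most $\lambda^{j-1}$ labels. There
are at most $(N+1)^{\lambda^{j-1}}$ such sets, so Lemma~\ref{lem:code} applies
if
\begin{equation}\label{eq:relay}
n_j\ge c\,\lambda^{j-1}\ln(N+1),\quad j\in[1:h].
\end{equation}
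Let $\Lc_j(x_j)$ be the union of the sets whose codewords $x_j$ misses. Then
$|\Lc_j(x_j)|\le\lambda^j$. Group~1 guesses the codeword of $\{w\}$, and group
$j\in[2:h]$ guesses the codeword of $\Lc_{j-1}(x_{j-1})$. If all players in
these $h$ groups are wrong, then
\begin{equation}\label{eq:chain}
w\in\Lc_1(x_1)\subseteq\Lc_2(x_2)\subseteq\cdots\subseteq\Lc_h(x_h).
\end{equation}

Now take $h=r$ and $N=\lambda^r+1$, and let $w$ be the smallest label outside
$\Lc_r(x_r)$. Then~\eqref{eq:chain} cannot hold, so the players win. We obtain
the following variant of the bound in~\cite{ABST}.

\smallskip
\begin{proposition}\label{prop:flat}
For either choice of $(\lambda,c)$, a tuple $(n_1,\ldots,n_r)$ is achievable if
\[
n_j\ge c\,\lambda^{j-1}\ln(\lambda^r+2),\quad j\in[1:r].
\]
\end{proposition}
\smallskip

For instance, take $(\lambda,c)=(k,qe^q)$. Since $k^r+2\le q^r$, the sizes
$n_j=\lceil rqe^q\ln q\rceil\,k^{j-1}$ are achievable. Their geometric mean
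nearly meets~\eqref{eq:mean}.

\smallskip
\begin{corollary}\label{cor:mean}
The smallest geometric mean $\gamma(r,q)$ of an achievable tuple satisfies
\[
\ln2\le\frac{\gamma(r,q)}{(q-1)^{(r-1)/2}}\le\lceil rqe^q\ln q\rceil .
\]
In particular, $\lim_{r\to\infty}\gamma(r,q)^{1/r}=\sqrt{q-1}$ for every
$q\ge3$.
\end{corollary}
\smallskip

For fixed $r$ and large $q$, the first choice of $(\lambda,c)$ is better and
gives $n_j=q^{j+o(1)}$. The last group is then wasteful. It receives a list of
$q^{r-1+o(1)}$ labels and spends about $q$ players on each. We will reduce this
cost to $q^{o(1)}$ players per label.

\section{Dual Guessing}\label{sec:dual}

In flat guessing, a group knows one value and produces a list. We now consider
the reverse situation, in which a group knows a list and has to rule out all of
its entries. It plays the role that dual index coding plays in~\cite{ABKSW}.

A group of $m$ players with coloring $x$ is handed a list of \emph{claims}, with
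repetitions allowed. A claim is a statement $x_\Jc=y$, where
$\Jc\subseteq[1:m]$ is nonempty and $y\in[1:q]^\Jc$. A guess vector
\emph{blocks} the claim if it agrees with $y$ in some position of $\Jc$. If a
blocked claim is true, then some player guesses correctly. Let $S_\Jc$ be the
number of claims about the set $\Jc$. The multiplicities that can be handled
form a polymatroid.

\smallskip
\begin{proposition}\label{prop:dual}
One guess vector blocks all the claims if
\begin{equation}\label{eq:dual}
\sum_{\Jc\subseteq\Kc}S_\Jc\le|\Kc|\quad\text{for all }\Kc\subseteq[1:m].
\end{equation}
Conversely, if $q>m$ and~\eqref{eq:dual} fails, then some list with these
multiplicities cannot be blocked.
\end{proposition}
\smallskip

\begin{IEEEproof}
By~\eqref{eq:dual}, any $s$ claims involve at least $s$ players. Hall's theorem
therefore assigns to each claim a distinct player from its set, and this player
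guesses the color that the claim gives it. For the converse, take $|\Kc|+1$
claims inside a violating set $\Kc$ and give them distinct constant patterns.
Each player of $\Kc$ blocks at most one of them.
\end{IEEEproof}

For example, let $m=3$. Two claims about $\{1,2\}$ and one about $\{2,3\}$ can
always be blocked, while three claims about $\{1,2\}$ in general cannot. Hall's
theorem was used for a related list problem on cliques in~\cite{HIP}.

Proposition~\ref{prop:dual} suggests taking the label to be the coloring of
$b$ fixed players, since any $b$ such labels can be blocked. This costs only
one player per label. However, the label is then $b$ symbols long, which is far
too expensive to relay.

\section{Composite Guessing}\label{sec:composite}

A much shorter label can be built from composite indices $x_\Jc$, where each
index selects the subset $\Jc$ for the next one. We illustrate this with two
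layers.

Suppose that lists have fewer than $a^2$ labels. Split the last group into a
block of $a$ players and a second, larger block. The coloring $w$ of the first
block selects a small subset $\Jc(w)$ of the second block, and the label is
$(w,x_{\Jc(w)})$. In any list, fewer than $a$ values of $w$ appear $a$ or more
times. The first block rules out these values, and with them all the labels
that contain them. Every other value of $w$ contributes fewer than $a$ claims
about $\Jc(w)$. If the subsets $\Jc(w)$ are spread out enough, these claims
satisfy~\eqref{eq:dual} and the second block rules them out.

Each further layer multiplies the permitted list size by $a$. For an integer
$b\ge q$, define
\begin{equation}\label{eq:kappa}
L=\Bigl\lceil\sqrt{\log_2(b+1)}\Bigr\rceil,\qquad\kappa(b)=L\,8^L .
\end{equation}
Note that $\kappa(b)=2^{O(\sqrt{\log b})}$.

\smallskip
\begin{lemma}\label{lem:label}
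For every integer $b\ge q$, there are $m\le\kappa(b)\,b$ and a map $p$ from
$[1:q]^m$ to a set of $N$ labels, where $\ln N\le3\kappa(b)\ln q$, with the
following property. For every set $\Bc$ of at most $b$ labels, some guess
vector agrees in at least one position with every $x$ such that $p(x)\in\Bc$.
\end{lemma}
\smallskip

\begin{IEEEproof}
Let $a=2^L$. Then $a\ge4$ and $a^L>b\ge q$. Use $L$ blocks of $M=a^{L+1}$
players each. Since $(L-1)^2<\log_2(b+1)$, we have $a^L\le4^Lb$, and so
$m=LM\le\kappa(b)\,b$.

\emph{Labels.} Let $\Wc_0$ consist of one empty label $W_0$. Given
$\Wc_{\ell-1}$, we will choose a nonempty subset $\Jc(w)$ of block $\ell$ for
each $w\in\Wc_{\ell-1}$ and set
\[
\Wc_\ell=\bigl\{(w,y)\colon w\in\Wc_{\ell-1},\ y\in[1:q]^{\Jc(w)}\bigr\}.
\]
A coloring $x$ determines $W_\ell=(W_{\ell-1},x_{\Jc(W_{\ell-1})})$ for
$\ell\in[1:L]$, and we put $p(x)=W_L$ and $N=|\Wc_L|$.

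\emph{Choice of the subsets.} We require that
\begin{equation}\label{eq:expand}
\Bigl|\bigcup_{w\in\Uc}\Jc(w)\Bigr|\ge a|\Uc|
\end{equation}
for all $\Uc\subseteq\Wc_{\ell-1}$ with $|\Uc|\le a^{\ell-1}$. Write
$t_\ell=\ln|\Wc_\ell|$ and $h=L+1-\ell$, and let
\[
d=a+\Bigl\lceil\frac{t_{\ell-1}+a+1}{h\ln a}\Bigr\rceil .
\]
Form each $\Jc(w)$ from $d$ independent uniform draws from block $\ell$. If a
set $\Uc$ of size $u\le a^{\ell-1}$ violates~\eqref{eq:expand}, then all of its
$ud$ draws fall in some set of $au$ players. Since $au/M\le a^{-h}$, this has
probability at most
\begin{align*}
\binom M{au}\Bigl(\frac{au}M\Bigr)^{ud}
&\le\Bigl[e^a\Bigl(\frac{au}M\Bigr)^{d-a}\Bigr]^u\\
&\le\bigl[e^aa^{-h(d-a)}\bigr]^u\le e^{-u(t_{\ell-1}+1)} .
\end{align*}
There are at most $e^{ut_{\ell-1}}$ sets of size $u$, and
$\sum_{u\ge1}e^{-u}<1$. Hence some choice satisfies~\eqref{eq:expand}.

\emph{Length of the label.} Because $a\ge4$, we have
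$d\le3a+t_{\ell-1}/(h\ln a)$. Together with $\ln q\le L\ln a$, this gives
\[
t_\ell\le t_{\ell-1}+d\ln q\le\Bigl(1+\frac Lh\Bigr)t_{\ell-1}+3a\ln q .
\]
Since $t_0=0$ and $\prod_{h=1}^L(1+L/h)=\binom{2L}{L}\le4^L$, it follows that
$t_L\le3aL\,4^L\ln q=3\kappa(b)\ln q$.

\emph{Guessing.} We show by induction on $\ell$ that for every
$\Bc\subseteq\Wc_\ell$ with $|\Bc|<a^\ell$, the first $\ell$ blocks have guesses
of which at least one is correct whenever $W_\ell\in\Bc$. For $\ell=0$, the set
$\Bc$ is empty.

For $\ell\ge1$, call $w\in\Wc_{\ell-1}$ \emph{heavy} if $\Bc$ contains at least
$a$ labels of the form $(w,y)$, and \emph{light} otherwise. There are fewer
than $a^{\ell-1}$ heavy values. By induction, the first $\ell-1$ blocks can
guarantee a correct guess whenever $W_{\ell-1}$ is heavy.

Regard each $(w,y)\in\Bc$ with light $w$ as the claim $x_{\Jc(w)}=y$ about
block $\ell$. Take a subset $\Kc$ of this block, and let $\Uc$ be the set of
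light $w$ with $\Jc(w)\subseteq\Kc$. The number of claims inside $\Kc$ is at
most $\min\{a|\Uc|,a^\ell\}$. This is at most $|\Kc|$ by~\eqref{eq:expand},
applied to $\Uc$ if $|\Uc|\le a^{\ell-1}$ and to a subset of size $a^{\ell-1}$
otherwise. Thus~\eqref{eq:dual} holds, and Proposition~\ref{prop:dual} provides
guesses that block all of these claims. This completes the induction, and the
case $\ell=L$ proves the lemma.
\end{IEEEproof}

The full strategy uses $(\lambda,c)=(\lfloor2q\ln q\rfloor,2q)$ and
$b=\lambda^{r-1}$. Group~1 sees $x_r$ and computes the composite label
$w=p(x_r)$ from the first $m$ hats. Groups $1,\ldots,r-1$ relay it by flat
guessing. Group $r$ computes the list $\Lc_{r-1}(x_{r-1})$, which has at most
$b$ labels, and uses the guess vector that Lemma~\ref{lem:label} provides for
this list.

If the first $r-1$ groups are all wrong, then $p(x_r)$ is in the list
by~\eqref{eq:chain}, so some player of group $r$ is correct. Substituting
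$\ln(N+1)\le4\kappa(b)\ln q$ into~\eqref{eq:relay} with $h=r-1$ proves our
inner bound.

\smallskip
\begin{theorem}[Composite-guessing inner bound]\label{thm:inner}
Let $Q=2q\ln q$ and $\kappa=\kappa(\lfloor Q\rfloor^{r-1})$. A tuple
$(n_1,\ldots,n_r)$ is achievable if
\[
n_j\ge4\kappa\,Q^j,\quad j\in[1:r-1],\qquad n_r\ge\kappa\,Q^{r-1}.
\]
\end{theorem}
\smallskip

Theorem~\ref{thm:inner} and Corollary~\ref{cor:outer} together give, for all
$r,q\ge3$,
\[
(\ln2)(q-1)^{\lfloor r/2\rfloor}\le n^*(r,q)\le
\bigl\lceil4\kappa\,(2q\ln q)^{r-1}\bigr\rceil .
\]
Since $\log\kappa=O(\sqrt{r\log q})$ by~\eqref{eq:kappa}, this
establishes~\eqref{eq:main} and~\eqref{eq:theta}.

For fixed $r$ and $q\to\infty$, the sizes in Theorem~\ref{thm:inner} are
\[
q,\ q^2,\ \ldots,\ q^{r-2},\ q^{r-1},\ q^{r-1}
\]
up to factors $q^{o(1)}$. Group~1 uses at most $N=\exp(q^{o(1)})$ guess
vectors, which is eventually fewer than $2^{q-1}$. By
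Theorem~\ref{thm:narrow}, each of these $r$ exponents is optimal among
strategies in which group~1 uses fewer than $2^{q-1}$ guess vectors.

\smallskip
\begin{example}
We return to the 4-cycle of Example~\ref{eg:four}. Up to factors $q^{o(1)}$,
flat guessing needs the sizes $(q,q^2,q^3,q^4)$ and composite guessing needs
$(q,q^2,q^3,q^3)$. Hence
\[
n^{1/3-o(1)}\le\HG(4,n)\le1+\sqrt{n/\ln2}.
\]
For the triangle, Theorem~\ref{thm:inner} raises the bound $n^{1/3-o(1)}$
of~\cite{ABST} to $n^{1/2-o(1)}$.
\end{example}

\section{Concluding Remarks}

With three or more colors, a long cycle is exponentially expensive, and the
required group size is $q^{\Theta(r)}$. Both bounds come from merging several
objects into a composite one and following the merge with a random code.

The adversary's argument is not specific to hats. Suppose that every $k\ge2$
vertices of an $N$-vertex digraph have a common out-neighbor, and that
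$k^a>\log_2N$. Every tuple of $k^a$ vertices reaches a common vertex in $a$
steps. When the tuple is drawn i.i.d.\ from any pmf, some vertex is reached
from all its entries with probability at least $1/N$. That vertex is therefore
reached from a set of mass at least $N^{-1/k^a}>1/2$. The proof of
Theorem~\ref{thm:outer} now gives a closed walk of length $2a$. Such digraphs
can have arbitrarily large girth~\cite{AHLNVW}, but their girth is thus at most
$2\log_k\log_2N+2$.

What remains open is the exact exponent of $n^*(r,q)$, which lies between
$\lfloor r/2\rfloor$ and $r-1$. By Theorem~\ref{thm:narrow} and cyclic
symmetry, a strategy with exponent below $r-1$ would need at least $2^{q-1}$
guess vectors in every group. We conjecture that no such strategy exists and
that composite guessing attains the optimal exponent.

\begin{thebibliography}{99}

\bibitem{BHKL}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton, ``Hat guessing
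games,'' \emph{SIAM J. Discrete Math.}, vol.~22, no.~2, pp.~592--605, 2008.

\bibitem{GG}
M.~Gadouleau and N.~Georgiou, ``New constructions and bounds for Winkler's hat
game,'' \emph{SIAM J. Discrete Math.}, vol.~29, no.~2, pp.~823--834, 2015.

\bibitem{Gadouleau}
M.~Gadouleau, ``Finite dynamical systems, hat games, and coding theory,''
\emph{SIAM J. Discrete Math.}, vol.~32, no.~3, pp.~1922--1945, 2018.

\bibitem{ABST}
N.~Alon, O.~Ben-Eliezer, C.~Shangguan, and I.~Tamo, ``The hat guessing number
of graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~144, pp.~119--149, 2020.

\bibitem{Randjelovic}
\v{Z}.~Ran\dj elovi\'c, ``Sublinear bounds for hat guessing numbers on
bipartite graphs and directed blow-ups,'' arXiv:2611.38352, 2026.

\bibitem{ABKSW}
F.~Arbabjolfaei, B.~Bandemer, Y.-H. Kim, E.~\c{S}a\c{s}o\u{g}lu, and L.~Wang,
``On the capacity region for index coding,'' in \emph{Proc. IEEE Int. Symp.
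Inf. Theory}, 2013, pp.~962--966.

\bibitem{FS}
J.~Fox and B.~Sudakov, ``Dependent random choice,'' \emph{Random Structures
Algorithms}, vol.~38, pp.~68--99, 2011.

\bibitem{Ruzsa}
I.~Z. Ruzsa, ``Many differences, few sums,'' \emph{Ann. Univ. Sci. Budapest.
E\"otv\"os Sect. Math.}, vol.~51, pp.~27--38, 2008.

\bibitem{Elias}
P.~Elias, ``Zero error capacity under list decoding,'' \emph{IEEE Trans. Inf.
Theory}, vol.~34, no.~5, pp.~1070--1074, 1988.

\bibitem{FK}
M.~L. Fredman and J.~Koml\'os, ``On the size of separating systems and families
of perfect hash functions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~5,
no.~1, pp.~61--68, 1984.

\bibitem{CRRS}
S.~Chakraborty, J.~Radhakrishnan, N.~Raghunathan, and P.~Sasatte, ``Zero error
list-decoding capacity of the $q/(q-1)$ channel,'' in \emph{Proc. FSTTCS},
2006, pp.~129--138.

\bibitem{HIP}
X.~He, Y.~Ido, and B.~Przybocki, ``Hat guessing on books and windmills,''
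\emph{Electron. J. Combin.}, vol.~29, no.~1, 2022.

\bibitem{AHLNVW}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu, ``Large
supports are required for well-supported Nash equilibria,'' in \emph{Proc.
APPROX/RANDOM}, 2015, pp.~78--84.

\end{thebibliography}

\end{document}
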